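\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,algorithm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{The Optimal Tradeoff Between Connectivity and Supply Failures in Interdependent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Each of the $n$ nodes of a demand network is assigned to one of $q$ supply nodes, and fails when its supply node fails. We determine, up to a constant factor and for all values of the parameters, how much node connectivity guarantees an assignment that tolerates any $f$ supply failures. The answer is the smaller of $n$ and $\ln\big(n\binom qf\big)/\ln(q/f)$. In particular, a $k$-connected network can be made to survive the loss of all but a fraction $e^{-\Omega(k/q)}+O(\ln n/k)$ of its supply nodes. Random assignment can require a fraction of order $q/k$.

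The assignment is computed in randomized polynomial time, by letting some nodes reuse the random choice of a neighbor. Under this correlation, sampling nodes with probability $p$ destroys connectivity with probability $O(ne^{-\Omega(pk)})$. This is the behavior of edge sampling, whereas independent node sampling has exponent $p^2k$. We also obtain an order-optimal reliability exponent under random supply failures, and extend the design to bidirectional interdependence.
\end{abstract}

\section{Introduction}
When one infrastructure network depends on another, a single failure in the supporting network may remove many nodes at once \cite{buldyrev}. For example, all the routers fed by one power station fail together. How much of the redundancy of a topology is useful therefore depends on which nodes share a supply.

Zhang and Modiano \cite{zm} formulated this as a design problem. They defined the \emph{supply node connectivity} as the least number of supply failures that disable a node cut of the demand network, and asked for assignments that maximize it. With node connectivity $k$ and $q$ supply nodes, it is at most $\min(k,q)$. They proved that a uniformly random assignment is within a constant factor of this bound if $k=\omega(\log n)$, and achieves $(1-o(1))q$ if also $k=\omega(q)$.

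These guarantees leave open the cost of surviving a large outage. Suppose that the network has to stay connected whenever a fraction $\epsilon$ of the supply nodes remain. For fixed $\epsilon$ and $q\gg\log n$, random assignment can need connectivity of order $q/\epsilon$. We show that order $q\ln(1/\epsilon)$ is sufficient and, in the worst case, necessary. This is one range of a formula that holds for every network size, number of supply nodes and number of failures.

\subsection{Related work}
The model of \cite{zm} is a node version of the shared risk group model \cite{coudert}, and its design problem is tied to random sampling. If each edge of a $k$-edge-connected graph is kept with probability $p$, the graph stays connected with high probability once $pk$ is a large multiple of $\log n$ \cite{karger}. Belgi and Nutov \cite{bn} recently found the sharp amount of node connectivity that survives edge sampling. Independent node sampling behaves worse. Censor-Hillel et al.\ \cite{cgghk} proved that the relevant quantity is $p^2k$, and Christoph, Hunter and Sudakov \cite{chs} gave a shorter proof. The square is unavoidable, because an edge across a cut is useful only if both of its ends survive. The analysis of random assignment in \cite{zm} rests on this theorem.

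The other assignment of \cite{zm} gives one supply node to each member of a family of disjoint connected dominating sets (CDS). It uses the $\Omega(k/\log^2n)$ disjoint CDS found in \cite{cgghk}. Some $k$-connected graphs have only $O(k/\log n)$ disjoint CDS \cite{cgk}. Even an optimal CDS partition therefore certifies a supply node connectivity of only $O(k/\log n)$ on these graphs.

We use several earlier ideas. The graph reduction in Section~\ref{sc:sample} is due to Hind and Oellermann \cite{ho}. Cheriyan and Salavatipour \cite{cs} combined it with random coloring to pack Steiner trees on terminals that never fail; see also \cite{ck}. Merging components in rounds of sampling follows \cite{cgk,cgghk}. Our lower bounds use variants of the clique with attached nodes from \cite{cgk}. If one asks only that every node keep a functional neighbor, an assignment is a form of disperser, and our formula is analogous to the bounds of Radhakrishnan and Ta-Shma \cite{rt}.

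\subsection{Our contributions}
For $n\ge2$ and $1\le f<q$, let $k^*(n,q,f)$ be the least $k\ge1$ such that every $k$-connected graph on $n$ nodes has an assignment of $q$ supply nodes with supply node connectivity greater than $f$. No graph on $n$ nodes is $n$-connected, so $k^*\le n$. Let
\[
K=\frac{\ln\big(n\binom qf\big)}{\ln(q/f)}.
\]

\begin{thm}\label{th:main}
We have $k^*(n,q,f)=\Theta(\min(n,K))$, with absolute constants. If a graph has node connectivity at least $320000K$, a randomized polynomial time algorithm finds such an assignment with probability at least $1-1/n$.
\end{thm}

For $f\le q/2$, the quantity $K$ has order $f+\ln n/\ln(q/f)$. If only $s=q-f\le q/2$ supply nodes remain, it has order
\[
q\ln\frac qs+\frac qs\ln n .
\]
The first range is handled by independent sampling, up to constants, and the endpoint $s=1$ is the CDS partition problem. Our contribution is the tradeoff between them, which neither independent sampling nor a CDS partition provides.

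The main tool is a correlated way to sample nodes whose exponent is $pk$ for all $p$ simultaneously (Theorem~\ref{th:sample}). The difficulty is that every node can fail, so there are no reliable terminals to which the reduction of \cite{ho} could be applied. We apply it to a sparse random set of terminals, discard the resulting graph, and keep only the probability that one node is attached to another.

The same algorithm gives an order-optimal reliability exponent under random supply failures (Theorem~\ref{th:reliable}). It also keeps the loads of the supply nodes small enough to serve two mutually dependent networks (Theorem~\ref{th:twoway}).

Section~\ref{sc:model} describes the model. Section~\ref{sc:sample} proves the sampling theorem, and Section~\ref{sc:assign} applies it to the design problem. Section~\ref{sc:twoway} treats bidirectional interdependence, and Section~\ref{sc:conclude} concludes. The lower bound of Theorem~\ref{th:main} is proved in the appendix.

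\section{One-way dependence model and backbones}\label{sc:model}
\subsection{One-way dependence model}
The demand network is a simple graph $G=(V,E)$ on $n$ nodes. A \emph{node cut} is a set of nodes whose removal leaves a disconnected graph or a single node. We assume that $G$ is $k$-connected, meaning that every node cut has at least $k\ge1$ nodes. The neighborhood of a node is a node cut, so all degrees are at least $k$.

An \emph{assignment} is a coloring $\chi:V\to\{1,\dots,q\}$, where colors represent supply nodes.

\begin{defn}[\cite{zm}]
The \emph{supply node connectivity} of $\chi$ is the least number of colors whose nodes together contain a node cut.
\end{defn}

It is more convenient to describe the nodes that survive.

\begin{defn}
A set $S\subseteq V$ is \emph{totally dominating} if every node of $G$ has a neighbor in $S$. It is a \emph{backbone} if, in addition, $G[S]$ is connected. It is an \emph{$r$-robust backbone} if it remains a backbone after the removal of any set of at most $r$ nodes.
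\end{defn}

Every superset of a backbone is a backbone.

\begin{lem}\label{th:backbone}
The supply node connectivity exceeds $f$ if and only if, for every set $I$ of $q-f$ colors, $\chi^{-1}(I)$ is a backbone.
\end{lem}
\begin{proof}
We show that $S$ is a backbone exactly when $V\setminus S$ contains no node cut. If $S$ is a backbone, removing a subset of $V\setminus S$ leaves a backbone, which is connected and has at least two nodes. If some node has no neighbor in $S$, its neighborhood is a node cut inside $V\setminus S$. If $G[S]$ is disconnected, $V\setminus S$ is itself a node cut.
\end{proof}

\subsection{Several supply nodes for each demand node}\label{sc:copies}
Suppose that a demand node has $d$ supply nodes and fails only when all of them fail. As in \cite{zm}, replace each node by $d$ copies, and join all copies of adjacent nodes. The new graph has $nd$ nodes. It is $kd$-connected, because removing fewer than $kd$ copies removes every copy of fewer than $k$ nodes. A backbone of the new graph projects to a backbone of $G$. Our guarantees thus hold in this model with $nd$ and $kd$ in place of $n$ and $k$.

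\subsection{Notations}
We write $c(A)$ for the number of components of $G[A]$, and $N(A)$ for the set of nodes outside $A$ that have a neighbor in $A$. An edge \emph{crosses} $X\subseteq V$ if exactly one of its ends is in $X$. Adding nodes to a totally dominating set $A$ never increases $c(A)$. We have not optimized the constants.

\section{Correlated node sampling}\label{sc:sample}
Consider two cliques joined by a matching of $k$ edges. If the two ends of each matching edge fail together, the edge survives with probability $p$ instead of $p^2$. In a general graph, a node may lie on many cuts, and it can be tied to only one neighbor. We construct a distribution of ties that serves all sparse cuts at once.

\subsection{Choosing a neighbor}
Let $D$ be a set of \emph{terminals} in a graph. Paths are \emph{element-disjoint} if they share no edge and no node outside $D$. The set $D$ is \emph{$k$-element-connected} if every two terminals are joined by $k$ element-disjoint paths. By Menger's theorem, every set of terminals in $G$ has this property.

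\begin{lem}[\cite{ho}; see also \cite{cs,ck}]\label{th:ho}
Let $D$ be $k$-element-connected in a graph, and let $e$ be an edge with no end in $D$. Then $D$ remains $k$-element-connected either after deleting $e$ or after contracting $e$.
\end{lem}

A valid choice can be found by maximum flow computations, so Algorithm~\ref{al:pointer} runs in polynomial time.

\begin{algorithm}[h]
\caption{Random pointers.}\label{al:pointer}
\begin{enumerate}
\item Put each node in $D$ independently with probability $1/k$. If $|D|\le1$, return no pointers.
\item Apply Lemma~\ref{th:ho} until no edge joins two non-terminals. Each non-terminal of the reduced graph is a connected subset of $V\setminus D$, called a \emph{cell}.
\item For each cell and each terminal adjacent to it, select a neighbor of the terminal in the cell, called a \emph{port}. Take a minimal tree inside the cell that contains all its ports.
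\item Root each tree arbitrarily. Each non-root node of a tree points to its parent.
\end{enumerate}
\end{algorithm}

Let $\pi(v,u)$ be the probability that $v$ points to $u$. A node has at most one parent. It has at most $|D|$ children, since every leaf of its tree is a port. Hence
\begin{equation}\label{eq:pi}
\sum_u\pi(v,u)\le1,\qquad \sum_v\pi(v,u)\le\E|D|=\frac nk .
\end{equation}

The next lemma shows that a cut which is sparse outside a small set of nodes is crossed by many disjoint pointers.

\begin{lem}\label{th:cut}
Let $X,Z\subseteq V$ with $|Z|\le k/10$. Suppose that $X\setminus Z$ and $V\setminus(X\cup Z)$ each have at least $0.9k$ nodes. Let $E_0$ be the set of edges that cross $X$ and have no end in $Z$, and suppose that $|E_0|\le k^2/40$. Then there are weights $0\le w(v,u)\le\pi(v,u)$, positive only if $vu\in E_0$, such that
\[
\sum_{v,u}w(v,u)=\frac k5,\qquad \sum_vw(v,u)\le1\quad\text{for all }u.
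\]
\end{lem}
\begin{proof}
Run Algorithm~\ref{al:pointer}. Let $\mathcal A$ be the event that $D$ avoids $Z$ and meets both $X\setminus Z$ and $V\setminus(X\cup Z)$. These three sets are disjoint, so
\[
\Pr(\mathcal A)\ge0.9\,(1-e^{-0.9})^2>0.3 .
\]
Let $Y$ be the number of edges of $E_0$ with an end in $D$. Then $\E Y\le2|E_0|/k\le k/20$.

Suppose that $\mathcal A$ holds. In the reduced graph, take $k$ element-disjoint paths from a terminal in $X$ to a terminal outside $X$. Each path contains consecutive terminals $z\in X$ and $z'\notin X$. They are joined on the path by an edge or through a single cell, which we call the \emph{link} of the path. The $k$ links are distinct. Discard the links that are cells meeting $Z$. At least $0.9k$ links remain.

If a remaining link is an edge, it is counted by $Y$. Otherwise it is a cell, with ports $a$ for $z$ and $a'$ for $z'$. If $a\notin X$ or $a'\in X$, then $za$ or $z'a'$ is counted by $Y$. Different links give different edges in this way. Thus at least $0.9k-Y$ links are cells with $a\in X$ and $a'\notin X$. The tree of such a cell contains an edge of $E_0$. Select the pointer along one such edge in each of these cells.

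Let $M$ be the set of selected pointers, with $M=\emptyset$ if $\mathcal A$ fails. Cells are disjoint, so $M$ is a matching, and
\[
\E|M|\ge0.9k\Pr(\mathcal A)-\E Y\ge0.22k .
\]
Take $w(v,u)=\Pr((v,u)\in M)$, and scale the weights down so that their sum is $k/5$.
\end{proof}

\subsection{Merging components}
\begin{lem}\label{th:merge}
Let $A$ be totally dominating. Suppose that each node $v\notin A$ independently receives at most one mark. It is marked ``seed'' with probability at least $\rho$, and ``follow $u$'' with probability at least $\pi(v,u)/2$ for each $u$. Let $A^+$ consist of $A$, the seeds, and the nodes that follow a seed. Then
\[
\E[c(A^+)-1]\le e^{-\lfloor\rho k\rfloor/242}\,(c(A)-1).
\]
\end{lem}
\begin{proof}
Let $m=\lfloor\rho k\rfloor$. Using extra randomness at each node, split the seed mark into marks ``seed of round $i$'' for $1\le i\le m$, each of probability $1/k$, and discard the remainder. Let $A_i$ consist of $A$, the seeds of the first $i$ rounds, and their followers. Then $A_0=A$ and $c(A^+)\le c(A_m)$.

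Condition on the seeds of the first $i<m$ rounds and on their followers. Each node outside $A_i$ is conditioned only to avoid a list of marks, so the marks of these nodes remain independent. For $v,u\notin A_i$, node $v$ is still a seed of round $i+1$ with probability at least $1/k$, and follows $u$ with probability at least $\pi(v,u)/2$. Below, ``seed'' refers to round $i+1$. By ignoring marks at random, we may assume that the seed probability is exactly $1/k$.

Suppose that $c(A_i)\ge2$, and fix a component $C$ of $G[A_i]$. We claim that $C$ merges with another component in round $i+1$ with probability at least $1/121$.

Let $X=C\cup N(C)$, and let $B$ be the set of nodes of $N(C)$ that are adjacent to another component. Consider an edge $xy$ with $x\in X\setminus B$ and $y\notin X$. Then $x\in N(C)$, so $x\notin A_i$. Also $y\notin A_i$, because $x\notin B$. Node $y$ has a neighbor in $A_i$, and this neighbor is not in $C$. Therefore $C$ merges whenever both ends of such an edge are added. Let $H$ be a maximal set of these edges in which every node has degree at most $k$.

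\textbf{i) $|B|\ge k/20$.} One seed in $B$ suffices. It exists with probability at least $1-e^{-1/20}\ge1/21$.

\textbf{ii) $|H|\ge k^2/40$.} Let $W$ count the edges of $H$ whose ends are both seeds, and let $\mu=\E W=|H|/k^2\ge1/40$. An edge of $H$ meets at most $2k$ others, so $\E W^2\le\mu+2\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\[
\Pr(W>0)\ge\frac{\mu^2}{\E W^2}\ge\frac{\mu}{3+\mu}\ge\frac1{121}.
\]

\textbf{iii) $|B|<k/20$ and $|H|<k^2/40$.} Let $Z$ consist of $B$ and the nodes of degree $k$ in $H$. Then $|Z|\le|B|+2|H|/k<k/10$. By maximality, $H$ contains every edge that crosses $X$ and avoids $Z$. The set $X$ contains the neighborhood of a node of $C$, so $|X\setminus Z|\ge0.9k$. A node of another component has at least $k$ neighbors, and those in $X$ belong to $B$. Hence $|V\setminus(X\cup Z)|\ge0.9k$.

Take the weights $w$ of Lemma~\ref{th:cut}, and let $w_u=\sum_vw(v,u)\le1$. Ignoring further marks, assume that $v$ follows $u$ with probability exactly $w(v,u)/2$. Let $\mathcal F_u$ be the event that $u$ is a seed and has a follower. Each of these events merges $C$. We have
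\[
\Pr(\mathcal F_u)\ge\frac{1-e^{-w_u/2}}k\ge\frac{3w_u}{8k}.
\]
For $u\ne u'$, the event $\mathcal F_u\cap\mathcal F_{u'}$ requires marks on four distinct nodes. Summing over the two followers bounds its probability by $w_uw_{u'}/(4k^2)$. Since $\sum_uw_u=k/5$, the Bonferroni inequality gives
\[
\Pr\Big(\bigcup_u\mathcal F_u\Big)\ge\frac3{40}-\frac1{200}>\frac1{121}.
\]

This proves the claim. No new component appears, because $A_i$ is totally dominating. If $j$ components take part in merges, the number of components drops by at least $j/2$. Thus, under our conditioning,
\[
\E[c(A_{i+1})-1]\le\Big(1-\frac1{242}\Big)(c(A_i)-1).
\]
This also holds when $c(A_i)=1$. Iterating over the $m$ rounds proves the lemma.
\end{proof}

\subsection{The sampling theorem}
Define a random map $\sigma:V\to V$, independently for each node $v$. Let $\sigma(v)=u$ with probability $\pi(v,u)/2$ for each neighbor $u$, and let $\sigma(v)=v$ otherwise. By (\ref{eq:pi}), $\Pr(\sigma(v)=v)\ge1/2$. The distribution of $\sigma$ depends only on $G$ and $k$.

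\begin{thm}\label{th:sample}
Let $0\le p\le1$. Make each node \emph{active} with probability $p$, independently of the other nodes and of $\sigma$. Let $S=\{v:\sigma(v)\text{ is active}\}$. Then $S$ is a $(pk/4000)$-robust backbone with probability at least
\[
1-3ne^{-pk/4000}.
\]
\end{thm}
\begin{proof}
An active node with $\sigma(v)=v$ tosses a fair coin, and either joins a set $A$ or is marked as a seed. A node with $\sigma(v)=u\ne v$ is marked ``follow $u$''. These outcomes are independent over the nodes. Each node joins $A$ with probability at least $p/4$, so $A$ fails to be totally dominating with probability at most $ne^{-pk/4}$.

Condition on a totally dominating $A$. The remaining marks satisfy Lemma~\ref{th:merge} with $\rho=p/4$, and $A^+\subseteq S$. By Markov's inequality,
\begin{align}
\Pr(S\text{ is not a backbone})&\le ne^{-pk/4}+ne^{-\lfloor pk/4\rfloor/242}\nonumber\\
&\le3ne^{-pk/1000}.\label{eq:plain}
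\end{align}

For robustness we use thinning, as in \cite{chs}. Let $r=pk/4000$. Deactivate each active node independently with probability $1/2$, and let $S'$ be the resulting sample, which has parameter $p/2$. Suppose that $S\setminus T$ is not a backbone for some $T$ with $|T|\le r$. With conditional probability at least $2^{-r}$, no node of $\sigma(T)$ stays active. Then $S'\subseteq S\setminus T$, and $S'$ is not a backbone. Applying (\ref{eq:plain}) to $S'$, such a set $T$ exists with probability at most $2^r\cdot3ne^{-pk/2000}\le3ne^{-pk/4000}$.
\end{proof}

\section{Maximizing the supply node connectivity}\label{sc:assign}
\subsection{Neighbor-based assignment}
Algorithm~\ref{al:assign} draws the map $\sigma$ and uses it to color the nodes.

\begin{algorithm}[h]
\caption{Neighbor-based Color Assignment.}\label{al:assign}
\begin{enumerate}
\item For each node $v$, make an independent run of Algorithm~\ref{al:pointer} and toss a fair coin. If $v$ points to $u$ in this run and the coin shows heads, set $\sigma(v)=u$. Otherwise set $\sigma(v)=v$.
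\item Give each node $u$ an independent uniform label $\ell(u)\in\{1,\dots,q\}$.
\item Assign the color $\chi(v)=\ell(\sigma(v))$ to each node $v$.
\end{enumerate}
\end{algorithm}

The algorithm does not need to know the number of failures. One assignment gives the following guarantee at every level of damage.

\begin{thm}\label{th:assign}
With probability at least $1-1/n$, the output of Algorithm~\ref{al:assign} has the following property. For every $1\le s\le q$ with
\begin{equation}\label{eq:cond}
\frac{sk}q\ge20000\ln\Big(n\binom qs\Big),
\end{equation}
the nodes of any $s$ colors form an $\frac{sk}{4000q}$-robust backbone.
\end{thm}
\begin{proof}
Fix a set $I$ of $s$ colors, and call $u$ active if $\ell(u)\in I$. Then $\chi^{-1}(I)$ is the sample of Theorem~\ref{th:sample} with $p=s/q$. Under (\ref{eq:cond}), the probability that some set of $s$ colors violates the conclusion is at most $3\big(n\binom qs\big)^{-4}$. Since $\binom qs\ge q$ for $1\le s<q$, the sum over $s$ is at most $6n^{-4}\le1/n$.
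\end{proof}

In particular, the surviving network has node connectivity $\Omega(sk/q)$, proportional to the fraction of supply nodes that remain.

\begin{crl}\label{th:fraction}
Let $C_0=40000$. With probability at least $1-1/n$, Algorithm~\ref{al:assign} gives supply node connectivity at least $(1-\epsilon)q$, where
\[
\epsilon=\max\Big(e^{1-k/(C_0q)},\ \frac{C_0\ln n}k\Big).
\]
\end{crl}
\begin{proof}
We may assume that $\epsilon<1$. Let $s=\lceil\epsilon q\rceil$. Then $sk/q\ge C_0\ln n$ and $sk/q\ge C_0s\ln(eq/s)\ge C_0\ln\binom qs$. Averaging these inequalities gives (\ref{eq:cond}). By Lemma~\ref{th:backbone}, the supply node connectivity is at least $q-s+1\ge(1-\epsilon)q$.
\end{proof}

\begin{rmk}
Random assignment does not achieve this. Join two cliques of size $k+1$ by a matching of $k=Lq$ edges, where $L$ is fixed and $q$ is large. The colors at the ends of the matching edges define a multigraph on the $q$ colors, with average degree $2L$ and with $L$ loops in expectation. By Tur\'an's theorem, the largest set of colors that spans no edge has expected size at least $q/(2L+1)-L$. If only these colors survive, every matching edge loses an end. Random assignment thus loses a fraction $\Omega(1/L)$ of the supply nodes, while Algorithm~\ref{al:assign} loses $e^{-\Omega(L)}$.
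\end{rmk}

\subsection{The tradeoff for all parameters}
\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
Let $k\ge320000K$. Note that $K\ge1$, because $\binom qf\ge q/f$.

\textbf{i) $f\ge q/16$.} Let $s=q-f$. Then $\ln(q/f)\le s/f\le16s/q$, so (\ref{eq:cond}) holds. The result follows from Theorem~\ref{th:assign} and Lemma~\ref{th:backbone}.

\textbf{ii) $f<q/16$.} Color the nodes independently and uniformly, and fix $f$ failed colors. Let $r=\lfloor\log_{16}(q/f)\rfloor$, so that $r\ge1$ and $r\ge\ln(q/f)/6$. Each node fails with probability $f/q\le4^{-2r}$. We can therefore couple the survivors so that they contain $2r$ independent sets $R_1,\dots,R_{2r}$, each of which includes every node independently with probability $3/4$.

The set $A=R_1\cup\dots\cup R_r$ is totally dominating except with probability $n4^{-rk}$. For each $j>r$, mark nodes as in Lemma~\ref{th:merge}, with seed probability $1/4$ and follow probabilities $\pi(v,u)/2$. These sum to at most $3/4$, so the marks can be coupled to fall only on nodes of $R_j$. Apply the lemma $r$ times, each time to the set produced by the previous application. The survivors fail to be a backbone with probability at most
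\[
n4^{-rk}+ne^{-r\lfloor k/4\rfloor/242}\le2ne^{-k\ln(q/f)/6000},
\]
where we used $k\ge100$. A union bound over the $\binom qf$ sets of failed colors leaves a failure probability of at most $1/n$.
\end{proof}

\subsection{Random supply failures}
Now let each supply node survive independently with probability $p$. Let $U_\chi(p)$ be the probability that the failed demand nodes contain a node cut.

\begin{thm}\label{th:reliable}
Let $G$ have node connectivity exactly $k$, and let $t=\min(k,q)$. Every assignment has $U_\chi(p)\ge(1-p)^t$. With probability at least $1-1/n$, Algorithm~\ref{al:assign} run with $t$ colors gives
\[
U_\chi(p)\le3n^3e^{-pt/8000}\quad\text{for all }p\in[0,1].
\]
\end{thm}
\begin{proof}
A minimum node cut has at most $t$ colors, which gives the lower bound.

For $0\le s\le t$, let $\beta_s$ be the fraction of the sets of $s$ colors whose nodes do not form a backbone. Since $t\le k$, Theorem~\ref{th:sample} gives $\E\beta_s\le3ne^{-s/4000}$. There are at most $n$ values of $s$. By Markov's inequality, with probability at least $1-1/n$ all of them satisfy $\beta_s\le3n^3e^{-s/4000}$. The number of surviving colors is binomial, so
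\[
U_\chi(p)\le3n^3\big(1-p+pe^{-1/4000}\big)^t\le3n^3e^{-pt/8000}.\qedhere
\]
\end{proof}

Thus, on every graph, the exponent $-\ln U_\chi(p)$ is within a constant factor of the optimum whenever $p\le1/2$ and $pt$ is a large multiple of $\ln n$.

\begin{rmk}
Sharing supply nodes is essential here. In the graph of the previous remark, giving every node its own supply node yields $U_\chi(p)\ge(1-p^2)^k$. If $(\ln k)/k\ll p\ll k^{-1/2}$, this tends to one. With only $k$ supply nodes, the failure probability under Algorithm~\ref{al:assign} tends to zero.
\end{rmk}

\section{Bidirectional interdependence}\label{sc:twoway}
In the bidirectional model of \cite{zm}, two networks $G_1$ and $G_2$ supply each other. Network $G_i$ has $n_i$ nodes and is $k_i$-connected. Each of its nodes is incident to exactly $n_{si}$ interdependence edges, where $n_1n_{s1}=n_2n_{s2}$ and parallel edges are allowed. A node fails if all the nodes joined to it in the other network are removed. A supply node now has limited capacity, so we first bound the loads.

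\begin{lem}\label{th:load}
In Algorithm~\ref{al:assign}, a given color is assigned to more than $8n/q$ nodes with probability at most $e^{-2k/q}$.
\end{lem}
\begin{proof}
Let $b_u=1+\sum_v\pi(v,u)$ and $\theta=k/(2n)$. By (\ref{eq:pi}), $\theta b_u\le1$ and $\sum_ub_u\le2n$. Let $Q$ be the set of nodes whose label is the given color, and let $\Lambda$ be the number of nodes assigned this color. Then $\Lambda$ is at most $|Q|$ plus the number of nodes $v$ with $\sigma(v)\in Q\setminus\{v\}$. Given $Q$, the latter is a sum of independent indicators with mean $\frac12\sum_{u\in Q}(b_u-1)$. Using $e^x-1\le2x$ on $[0,1]$ twice,
\[
\E e^{\theta\Lambda}\le\E\exp\Big(\theta\sum_{u\in Q}b_u\Big)\le\prod_u\Big(1+\frac{2\theta b_u}q\Big)\le e^{2k/q}.
\]
Since $\theta\cdot8n/q=4k/q$, Markov's inequality completes the proof.
\end{proof}

\begin{thm}\label{th:twoway}
Let $n_{s1},n_{s2}\ge16$ and $C_1=32C_0$. There is an interdependence assignment under which, for both choices of $\{i,j\}=\{1,2\}$, the supply node connectivity of $G_i$ is at least
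\[
n_j\Big(1-7e^{-k_in_{si}/(C_1n_j)}-\frac{C_1\ln(n_in_{si})}{k_in_{si}}\Big).
\]
\end{thm}
\begin{proof}
Replace each node of $G_1$ by $d=\lfloor n_{s1}/16\rfloor\ge n_{s1}/32$ copies, as in Section~\ref{sc:copies}. Run Algorithm~\ref{al:assign} with connectivity $k_1d$ and with the $n_2$ nodes of $G_2$ as colors. Call a color \emph{overloaded} if it is used more than $8n_1d/n_2$ times. This threshold is at most $n_{s2}/2$.

By Lemma~\ref{th:load} and Markov's inequality, with probability at least $3/4$ there are at most $4n_2e^{-2k_1d/n_2}$ overloaded colors. Fix an outcome for which this bound and Corollary~\ref{th:fraction} both hold. Create an interdependence edge for each copy whose color is not overloaded. Omitting the overloaded colors lowers the guarantee of Corollary~\ref{th:fraction} by at most their number. Since $e+4<7$, this gives the stated bound for $G_1$.

These edges use at most half of the capacity of every node in either network. Repeat the construction with the two networks exchanged. The unused capacities on the two sides have equal sums, so they can be matched arbitrarily. Adding interdependence edges does not decrease either supply node connectivity.
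\end{proof}

\section{Conclusion}\label{sc:conclude}
We determined the order of the node connectivity needed to tolerate any given number of supply failures. The optimal tradeoff is reached by correlating the supply nodes of suitable neighbors, which removes the quadratic loss of independent node sampling.

The results are tight only up to constant factors, and the constants proved here are too large to give useful guarantees for small networks. We have not determined the leading constant in Theorem~\ref{th:main}. That theorem also concerns the worst topology of a given connectivity, and particular networks may admit better assignments.

\section*{Appendix}
\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Since $k^*\ge1$, we may assume that $n$ is large. We may also assume that $k^*\le n/8$, as otherwise there is nothing to prove.

All our graphs consist of a clique of more than $k$ \emph{hubs}, together with \emph{outer nodes} that are adjacent only to hubs and have degree at least $k$. Such a graph is $k$-connected. If its supply node connectivity exceeds $f$, then the neighborhood of every outer node contains more than $f$ colors. Taking $k=k^*$ and an outer node of degree exactly $k^*$ gives
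\begin{equation}\label{eq:lb1}
k^*>f.
\end{equation}

Next let $k=\lfloor\ln(n/2)/\ln(2eq/f)\rfloor$, and suppose that $k\ge1$. Take $h=\lceil kq/f\rceil$ hubs. Then $k<h\le2kq/f$, and
\[
h\le\binom hk\le(2eq/f)^k\le n/2 .
\]
We can therefore make every set of $k$ hubs the neighborhood of one of the $n-h$ outer nodes. Under any assignment, the $f$ colors most frequent among the hubs cover at least $fh/q\ge k$ hubs, and hence cover such a neighborhood. Thus $k^*>k$, which also holds if $k=0$. So
\begin{equation}\label{eq:lb2}
k^*>\frac{\ln(n/2)}{\ln(2eq/f)}.
\end{equation}
If $f\le q/2$, then $\binom qf\le(eq/f)^f$ gives $K\le3f+\ln n/\ln(q/f)$. In this case (\ref{eq:lb1}) and (\ref{eq:lb2}) show that $k^*=\Omega(K)$.

Now let $f>q/2$ and $s=q-f$. Since $\ln(q/f)\ge s/q$,
\begin{equation}\label{eq:K}
K\le\frac qs\ln n+q\ln\frac{eq}s .
\end{equation}
Let $m=\lfloor\log_4(n/2)\rfloor$ and $k=\max(k^*,m)\le n/8$. By (\ref{eq:lb2}), $k=O(k^*)$. By (\ref{eq:lb1}), $q<2k\le n/4$.

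Take $2m$ blocks of $\lceil k/m\rceil$ hubs each, which is at most $4k\le n/2$ hubs in total. There are at least $n/2\ge\binom{2m}m$ outer nodes. Join each of them to $m$ blocks, using every choice of $m$ blocks at least once. This graph is $k$-connected and $k\ge k^*$, so it has an assignment with supply node connectivity greater than $f$. Under this assignment, every union of $m$ blocks misses fewer than $s$ colors.

The $s$ colors least frequent among the hubs occupy at most $4ks/q$ hubs. They must meet more than $m$ blocks, so
\begin{equation}\label{eq:lb3}
k>\frac{mq}{4s}.
\end{equation}

Finally, let $a=8k/q$. At least $q/2$ colors occupy at most $a$ hubs each. Suppose that $a\le m/2$, and choose $m$ blocks uniformly at random. A color that meets $j\le a$ blocks is missed with probability
\[
\prod_{i=0}^{j-1}\frac{m-i}{2m-i}\ge4^{-j}\ge4^{-a}.
\]
Taking expectations gives $(q/2)4^{-a}<s$, that is, $a>\log_4(q/(2s))$. If instead $a>m/2$, then $a>\frac12\log_4(q/(2s))$, because $q/(2s)\le n/8\le4^m$. In both cases
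\begin{equation}\label{eq:lb4}
k>\frac q{16}\log_4\frac q{2s}.
\end{equation}
Combining (\ref{eq:lb3}), (\ref{eq:lb4}) and $k>q/2$ with (\ref{eq:K}) gives $K=O(k)=O(k^*)$.
\end{proof}

\begin{thebibliography}{12}
\bibitem{buldyrev} S. V. Buldyrev, R. Parshani, G. Paul, H. E. Stanley, and S. Havlin, ``Catastrophic cascade of failures in interdependent networks,'' \emph{Nature}, vol. 464, 2010.
\bibitem{zm} J. Zhang and E. Modiano, ``Connectivity in interdependent networks,'' arXiv preprint, Sept. 2017.
\bibitem{coudert} D. Coudert, P. Datta, S. P\'erennes, H. Rivano, and M.-E. Voge, ``Shared risk resource group: Complexity and approximability issues,'' \emph{Parallel Process. Lett.}, vol. 17, no. 2, 2007.
\bibitem{karger} D. R. Karger, ``Random sampling in cut, flow, and network design problems,'' \emph{Math. Oper. Res.}, vol. 24, no. 2, 1999.
\bibitem{bn} A. Belgi and Z. Nutov, ``Preserving node connectivity: Edge sampling, orientations and a question of Lov\'asz,'' arXiv:2612.34646, 2026.
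\bibitem{cgghk} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, and F. Kuhn, ``Tight bounds on vertex connectivity under sampling,'' \emph{ACM Trans. Algorithms}, vol. 13, no. 2, 2017.
\bibitem{chs} M. Christoph, Z. Hunter, and B. Sudakov, ``Thinning and sprinkling: From robust sampling to almost Hamiltonicity,'' arXiv:2609.30165, 2026.
\bibitem{cgk} K. Censor-Hillel, M. Ghaffari, and F. Kuhn, ``A new perspective on vertex connectivity,'' in \emph{Proc. ACM-SIAM SODA}, 2014.
\bibitem{ho} H. R. Hind and O. Oellermann, ``Menger-type results for three or more vertices,'' \emph{Congr. Numer.}, vol. 113, 1996.
\bibitem{cs} J. Cheriyan and M. R. Salavatipour, ``Packing element-disjoint Steiner trees,'' \emph{ACM Trans. Algorithms}, vol. 3, no. 4, 2007.
\bibitem{ck} C. Chekuri and N. Korula, ``A graph reduction step preserving element-connectivity and packing Steiner trees and forests,'' \emph{SIAM J. Discrete Math.}, vol. 28, no. 2, 2014.
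\bibitem{rt} J. Radhakrishnan and A. Ta-Shma, ``Bounds for dispersers, extractors, and depth-two superconcentrators,'' \emph{SIAM J. Discrete Math.}, vol. 13, no. 1, 2000.
\end{thebibliography}
\end{document}
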